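\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title[Coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$ via mapping cones]{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$\\ via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of Zhang's theorem that, over any field, some commutative coherent algebra has a Gorenstein projective module which fails to be Gorenstein flat.
\end{abstract}
\maketitle

\section{Introduction}

In this note $A$ is a commutative unital ring, maps between $A$-modules are $A$-linear, and cardinals are identified with initial ordinals.
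A module $T$ with an endomorphism $d$ satisfying $d^2=0$ is regarded as the one-periodic complex $\cdots\xrightarrow{d}T\xrightarrow{d}T\xrightarrow{d}\cdots$.

An acyclic complex $T$ of projective $A$-modules is \emph{totally acyclic} if $\operatorname{Hom}_A(T,W)$ is acyclic whenever $W$ is projective.
The cycle modules of such complexes form the class $\mathcal{GP}(A)$ of \emph{Gorenstein projective} modules \cite{EnochsJenda1995}.
The class $\mathcal{GF}(A)$ of \emph{Gorenstein flat} modules \cite{EJT1993} consists of the cycle modules of those acyclic complexes $F$ of flat modules for which $E\otimes_AF$ is acyclic whenever $E$ is injective.
Truncating $F$ gives a flat resolution of the cycle module, so
\begin{equation}\label{eq:tor}
\operatorname{Tor}_1^A(E,M)=0\qquad\text{for $E$ injective and $M\in\mathcal{GF}(A)$.}
\end{equation}

The question whether $\mathcal{GP}(A)\subseteq\mathcal{GF}(A)$ goes back to Holm (see \cite[Remark~4.5]{DingLiMao2009}), who obtained the inclusion for coherent rings whose big finitistic projective dimension is finite \cite[Proposition~3.4]{Holm2004}.
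By \cite[Theorem~3]{Iacob2020}, it amounts to asking whether all Gorenstein projective modules are projectively coresolved Gorenstein flat in the sense of \v{S}aroch and \v{S}\v{t}ov\'{i}\v{c}ek \cite{SarochStovicek2020}.
Hua, Li and Zhang recently gave a positive answer for commutative Noetherian rings \cite{HuaLiZhang}.
For coherent rings, Zhang showed that the answer is negative \cite{Zhang,ZhangTwoSided}.
We give a new proof of the commutative result, \cite[Theorem~1.1]{Zhang}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k$ be any field. Then $\mathcal{GP}(A)\not\subseteq\mathcal{GF}(A)$ for some commutative coherent $k$-algebra $A$.
\end{theorem}

Zhang tensors a periodic complex over $k[x,y]/(x,y)^2$ with a projective resolution of $k$ over the group algebra of an abelian torsion group of cardinality $\aleph_\omega$.
Total acyclicity then rests on a theorem of Dicks, Kropholler, Leary and Thomas \cite[Corollary~6.9]{DKLT}, by which the cohomology of this group with induced coefficients vanishes in all degrees.

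Our proof neither uses nor reproves that theorem, and it needs no resolution of $k$, no tensor product of complexes and no K\"unneth formula.
We enlarge the periodic complex by a sequence of explicit mapping cones.
Substituting $1$ for an unused variable shows that a cocycle on one stage is a coboundary on the previous stage, and this alone makes the union totally acyclic.

\section{Proof of the main theorem}

Fix a field $k$, and put
\[
R=k[e_\alpha:\alpha<\aleph_\omega]/(e_\alpha^2-e_\alpha:\alpha<\aleph_\omega),
\qquad
A=R[x,y]/(x,y)^2.
\]
We define free $A$-modules $T_0\subseteq T_1\subseteq\cdots$ with compatible differentials $d$.
Let $T_0$ have basis $v_0,v_1,v_2,\dots$, with
\[
d(v_{2r})=xv_r,\qquad d(v_{2r+1})=yv_r.
\]
Given $T_n$, let
\[
T_{n+1}=T_n\oplus\bigoplus_{\alpha<\aleph_{n+1}}T_n .
\]
Identify $T_n$ with the first summand, write $u_{n,\alpha}\colon T_n\to T_{n+1}$ for the inclusion of the copy indexed by $\alpha$, and extend $d$ by
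\begin{equation}\label{eq:cone}
d(u_{n,\alpha}t)=e_\alpha t-u_{n,\alpha}(dt)\qquad(t\in T_n).
\end{equation}
We have $d^2=0$ on $T_0$, and then on every $T_n$, because \eqref{eq:cone} gives $d^2u_{n,\alpha}=u_{n,\alpha}d^2$.
The construction provides each $T_n$ with a basis of cardinality $\aleph_n$ which is part of the basis of $T_{n+1}$.
So $T=\bigcup_{n\geq0}T_n$ is free, and each $T_n$ is a direct summand of the module $T$.
The required module will be $M=\ker(d\colon T\to T)$.

\begin{lemma}\label{lem:coherent}
The ring $A$ is coherent.
\end{lemma}

\begin{proof}
A finitely generated ideal of $A$ has the form $AI$, where $I$ is an ideal of the subalgebra $B$ generated by $x$, $y$ and finitely many $e_\alpha$.
As $B$ is finite-dimensional, $I$ is finitely presented over $B$.
The square-free monomials in the remaining $e_\alpha$ form a $B$-basis of $A$, so $AI\cong A\otimes_BI$ is finitely presented over $A$.
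\end{proof}

\begin{lemma}\label{lem:acyclic}
The complex $T$ is acyclic.
\end{lemma}

\begin{proof}
The elements $v_r$, $xv_r$, $yv_r$ form an $R$-basis of $T_0$.
The map $d$ sends those of the first kind bijectively onto the others, which it kills.
Thus $T_0$ is acyclic.
By \eqref{eq:cone}, $T_{n+1}/T_n$ is a direct sum of copies of $(T_n,-d)$.
By induction every $T_n$ is acyclic, and hence so is their union.
\end{proof}

\begin{lemma}\label{lem:key}
Let $W$ be a free $A$-module and $f\colon T\to W$ a map with $fd=0$ on $T_{n+1}$.
Then there is a map $g\colon T\to W$ with $f=gd$ on $T_n$.
\end{lemma}

\begin{proof}
Fix a basis of $W$, and let $D$ and $F$ be the matrices of $d\colon T_n\to T_n$ and $f\colon T_n\to W$.
They have $\aleph_n$ columns, each column has finitely many nonzero entries, and each entry involves finitely many variables.
So there is an $\alpha<\aleph_{n+1}$ such that $e_\alpha$ occurs in neither $D$ nor $F$.
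Applying $f$ to \eqref{eq:cone} gives
\[
e_\alpha F=HD,
\]
where $H$ is the matrix of $fu_{n,\alpha}\colon T_n\to W$.
Let $\sigma$ be the $k$-algebra endomorphism of $A$ which sends $e_\alpha$ to $1$ and fixes all other variables.
Applying $\sigma$ to every entry, we get $F=\sigma(H)D$.
The column-finite matrix $\sigma(H)$ defines a map $T_n\to W$; let $g$ be any extension of it to $T$.
\end{proof}

\begin{lemma}\label{lem:total}
The complex $\operatorname{Hom}_A(T,W)$ is acyclic whenever $W$ is projective.
\end{lemma}

\begin{proof}
We may assume that $W$ is free.
Let $f\colon T\to W$ satisfy $fd=0$.
Lemma~\ref{lem:key} gives maps $g_n\colon T\to W$ with $f=g_nd$ on $T_{n+1}$, for all $n\geq0$.
We adjust $g_1,g_2,\dots$ in turn.
Since $(g_{n+1}-g_n)d=0$ on $T_{n+1}$, the same lemma gives $h\colon T\to W$ with $g_{n+1}-g_n=hd$ on $T_n$.
Replacing $g_{n+1}$ by $g_{n+1}-hd$ leaves $g_{n+1}d$ unchanged and makes $g_{n+1}=g_n$ on $T_n$.
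The restrictions $g_n|_{T_n}$ now define a map $g\colon T\to W$, and $f=gd$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $E$ be the injective envelope of the $A$-module
\[
N=A/(x,\ e_\alpha:\alpha<\aleph_\omega)\cong k[y]/(y^2).
\]
Then $E\otimes_AT$ is not acyclic.
\end{lemma}

\begin{proof}
The idempotent $e_\alpha$ acts as $1$ on $e_\alpha E$ and as $0$ on $N$.
So $e_\alpha E\cap N=0$, and $e_\alpha E=0$ because $N$ is essential in $E$.
Every nonzero entry of the matrix of $d$ is $\pm x$, $\pm y$ or some $\pm e_\alpha$.
Since $yx=y^2=0$, it follows that $y$ kills every boundary of $E\otimes_AT$.

Let $z\in N$ be the class of $1$.
Then $z\otimes v_0$ is a cycle, as $dv_0=xv_0$ and $xz=0$.
It is not killed by $y$, as $yz\neq0$ and $v_0$ belongs to a basis of $T$.
So it is not a boundary.
\end{proof}

\begin{proof}[Proof of the main theorem]
The commutative $k$-algebra $A$ is coherent by Lemma~\ref{lem:coherent}, and $M\in\mathcal{GP}(A)$ by Lemmas~\ref{lem:acyclic} and~\ref{lem:total}.
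Computing with the free resolution
\[
\cdots\xrightarrow{\ d\ }T\xrightarrow{\ d\ }T\xrightarrow{\ d\ }M\longrightarrow0,
\]
we find $\operatorname{Tor}_1^A(E,M)\neq0$ for the injective module $E$ of Lemma~\ref{lem:tensor}.
By \eqref{eq:tor}, $M\notin\mathcal{GF}(A)$.
\end{proof}

\section*{Acknowledgements}

The shape of the ring, the cardinal $\aleph_\omega$ and the initial complex $T_0$ are taken from \cite{Zhang}, and the cycle in Lemma~\ref{lem:tensor} is adapted from the one used there.
When $\operatorname{char}k\neq2$, our $A$ is one of Zhang's rings, since $R$ is then the group algebra of the elementary abelian $2$-group generated by the elements $1-2e_\alpha$.
Finding an unused coordinate by counting is a known device: Dai and Hu evaluate at an unused tensor factor, and then pass to a countable union, to prove an Ext-vanishing result in their work on the injective analogue of the problem \cite[Section~4.1]{DaiHu}.
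The adjustment in Lemma~\ref{lem:total} is the standard Mittag-Leffler argument written out; compare \cite[Section~3.5]{Weibel}.

\begin{thebibliography}{99}

\bibitem{DaiHu} G.~Dai and J.~Hu, \emph{Gorenstein and Ding injectivity over coherent rings}, preprint (2026), arXiv:2611.29347.

\bibitem{DKLT} W.~Dicks, P.~H. Kropholler, I.~J. Leary and S.~Thomas, \emph{Classifying spaces for proper actions of locally-finite groups}, J. Group Theory \textbf{5} (2002), no.~4, 453--480.

\bibitem{DingLiMao2009} N.~Ding, Y.~Li and L.~Mao, \emph{Strongly Gorenstein flat modules}, J. Aust. Math. Soc. \textbf{86} (2009), no.~3, 323--338.

\bibitem{EnochsJenda1995} E.~E. Enochs and O.~M.~G. Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. \textbf{220} (1995), 611--633.

\bibitem{EJT1993} E.~E. Enochs, O.~M.~G. Jenda and B.~Torrecillas, \emph{Gorenstein flat modules}, Nanjing Daxue Xuebao Shuxue Bannian Kan \textbf{10} (1993), 1--9.

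\bibitem{Holm2004} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{HuaLiZhang} Y.~Hua, S.-J. Li and C.~Zhang, \emph{$\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings}, preprint (2026), arXiv:2611.28900.

\bibitem{Iacob2020} A.~Iacob, \emph{Projectively coresolved Gorenstein flat and Ding projective modules}, Comm. Algebra \textbf{48} (2020), no.~7, 2883--2893.

\bibitem{SarochStovicek2020} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), no.~2, Paper No.~23.

\bibitem{Weibel} C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge Studies in Advanced Mathematics, vol.~38, Cambridge University Press, Cambridge, 1994.

\bibitem{Zhang} C.~Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, preprint (2026), arXiv:2608.17748.

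\bibitem{ZhangTwoSided} C.~Zhang, \emph{Two-sided coherent algebras over any field with $\mathcal{PGF}(R)\subsetneq\mathcal{GP}(R)$}, preprint (2026), arXiv:2608.18722.

\end{thebibliography}
\end{document}
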